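\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LA}{\mathcal{L}_{\R,\Z}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\fract}{\mathrm{frac}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\head}{\mathit{head}}
\newcommand{\val}{\mathit{val}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uout}{u_{\mathrm{out}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\title{Linear-Size Formulas for Reachability\\ in Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
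\maketitle

\begin{abstract}
The binary reachability relation of a timed automaton can be expressed
in mixed real-integer linear arithmetic, but for two or more clocks
the known formulas have exponential size. We show that a formula of
linear size can be computed in linear time. It consists of one
universal quantifier followed by an existential formula, and there is
also a dual version. We then show that universal definitions need
exponential size, and that existential definitions of polynomial size
exist if and only if $\mathrm{PSPACE}\subseteq\mathrm{NP/poly}$.
Unless the polynomial hierarchy collapses, our results determine
exactly which quantifier prefixes admit definitions of polynomial
size.
\end{abstract}

\section{Introduction}
Alur and Dill~\cite{AD94} proved that it is PSPACE-complete to decide
whether a location of a timed automaton is reachable. Parametric
verification often calls for more, namely a description of all pairs
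of configurations that are connected by a run. Comon and
Jurski~\cite{CJ99} showed that this \emph{binary reachability
relation} can be described in mixed real-integer linear arithmetic.
Quaas, Shirmohammadi, and Worrell~\cite{QSW17} made the result
quantitative: an existential formula can be computed in exponential
time. Their proof has since been simplified~\cite{FQSW20}, and a
polynomial bound has been obtained for automata with one
clock~\cite{CHT19}. For two or more clocks all constructions that we
know of are exponential.

For existential formulas this is to be expected, since their
satisfiability problem is in NP while reachability is PSPACE-hard
already with two clocks~\cite{FJ15}. That argument does not say how
much more of the logic is needed to avoid the blow-up, or how short
the formula can then be. We answer both questions.
\begin{itemize}
\item We show that the reachability relation is defined by a formula
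  of \emph{linear} size, computable in linear time. The formula has
  the form $\forall w\,\varphi$, where $w$ is a single integer
  variable and $\varphi$ is existential. There is also a definition
  $\exists w\,\psi$ with $\psi$ universal. The number of clocks is
  arbitrary, constants are written in binary, and diagonal guards are
  allowed. The size is optimal up to a constant factor.
\item We determine what happens under the other quantifier prefixes.
  Universal definitions have worst-case size $2^{\Theta(|\A|)}$.
  Existential definitions of polynomial size exist precisely if
  $\mathrm{PSPACE}\subseteq\mathrm{NP/poly}$. Unless the polynomial
  hierarchy collapses, a prefix admits definitions of polynomial size
  if and only if it contains $\forall\exists^*$ or $\exists\forall^*$.
\end{itemize}

The construction has two steps. First we give a nondeterministic
linear-space algorithm that decides whether one configuration is
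reachable from another. The two clock valuations are arbitrary real
vectors, so the algorithm cannot store them. It learns about them only
by asking whether certain inequalities and congruences hold.

The second step describes acceptance by this algorithm in linear
arithmetic. One move of the algorithm has a definition of linear size,
and we show that taking the transitive closure costs one integer
quantifier and a constant factor. The quantified integer encodes an
exponentially long linked list whose cells are its own prime divisors.

\subsection{Related Work}
Other representations of the reachability relation are due to
Dima~\cite{Dima02} and to Kr\v{c}\'al and Pel\'anek~\cite{KP05}.
Dang~\cite{Dang03} and Clemente and Lasota~\cite{CL21} extend
definability to automata with a stack. The formulas
of~\cite{QSW17,FQSW20,CL21} describe the Parikh image of an automaton
or grammar of at least exponential size, which is built explicitly.
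Like~\cite{QSW17,FQSW20}, we treat integer and fractional parts
separately and guess the last reset of each clock. Our region graph,
however, is never written down.

Gr\"adel~\cite{Gra89} proved NEXPTIME-hardness for the
$\exists\forall^*$-sentences of Presburger arithmetic, and
Haase~\cite{Haa14} determined the complexity for every fixed number of
alternations. From this line of work, which goes back to Fischer and
Rabin~\cite{FiR74}, we take two ideas: the short formula for
multiplication by a bounded number, and the storage of a long string
in the residues of one integer. We use a linked list so that the
formula never has to recognise primes. This is what keeps its size
linear.

\subsection{Organisation}
Section~\ref{sec:defs} states the results. Sections~\ref{sec:alg}
and~\ref{sec:formula} carry out the two steps above, and
Section~\ref{sec:prefix} treats the other quantifier prefixes. The
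proof of one lemma on linear arithmetic is in the appendix.

\section{Main Definitions and Results}\label{sec:defs}
\subsection{Timed Automata}
Let $\mathcal{X}=\{x_1,\ldots,x_n\}$ be a non-empty set of
\emph{clocks}. A \emph{guard} is a conjunction of atoms $x_i\sim k$
and $x_i-x_j\sim k$, where $k\in\Z$ and
${\sim}\in\{<,\le,=,\ge,>\}$. Atoms of the second kind are
\emph{diagonal}. A \emph{timed automaton} $\A$ has a finite set of
\emph{locations} and a finite set of \emph{edges}
$\tuple{\ell,\varphi,\lambda,\ell'}$, where $\ell,\ell'$ are
locations, $\varphi$ is a guard, and $\lambda\subseteq\mathcal{X}$.

A \emph{configuration} is a pair $\tuple{\ell,\nu}$ with
$\nu\in\R_{\ge0}^n$. A \emph{delay} adds the same non-negative real to
all clocks. An edge $\tuple{\ell,\varphi,\lambda,\ell'}$ can be taken
from $\tuple{\ell,\nu}$ if $\nu$ satisfies $\varphi$; it moves to
$\ell'$ and resets the clocks in $\lambda$ to zero. A \emph{run} is a
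finite sequence of such steps, and its \emph{duration} is the sum of
its delays. We do not assume that some clock is never reset. Adding
such a clock makes the duration part of the reachability relation.

We encode $\A$ by listing its clocks, locations, and edges, with names
and constants in binary, and write $|\A|$ for the number of bits. Let
$N_i$ be the largest absolute value of a constant in an atom that
mentions $x_i$ (zero if there is none), and let $D$ be the number of
distinct diagonal atoms. As a proxy for the size of the region graph
we use
\[ \rho=|\A|\cdot 2^D\cdot(n+1)^n\cdot\prod_{i=1}^n(N_i+2). \]
The list of clocks takes $\Omega(n\log(n+1))$ bits and an atom
mentions at most two clocks, so $\log\rho=O(|\A|)$.

\subsection{Linear Arithmetic}
We use the two-sorted language $\LA$ of~\cite{QSW17}. Integer terms
are built with $+$ and $-$ from integer variables and constants. Real
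terms are built likewise from real variables and rational constants.
The atoms are $t\le t'$, for terms of the same sort, and
$t\equiv t'\pmod p$, for integer terms and a constant $p\ge1$.

The \emph{length} of a formula is its number of bits, with constants
and variable indices in binary. A formula is \emph{existential} if it
is built from atoms and negated atoms by $\wedge$, $\vee$, and
$\exists$. \emph{Universal} formulas are defined dually. A variable
may be quantified more than once. Renaming variables and passing to
prenex form turns length $m$ into $O(m\log m)$.

Our lower bounds use the following consequence of quantifier
elimination, proved in the appendix. Here and below $\boldsymbol{x}$
is a tuple of variables of any length,
$Q_1,\ldots,Q_k\in\{\exists,\forall\}$, and $\theta$ is
quantifier-free.

\begin{lemma}\label{lem:small}
Fix $k\ge0$. A true sentence
$\exists\boldsymbol{x}\,Q_1y_1\ldots Q_ky_k\,\theta$ of length $m$ has
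a witness $\boldsymbol{x}$ with $m^{O(1)}$ bits. The set of true
sentences of this form is in $\Sigma^p_{k+1}$.
\end{lemma}

\subsection{Definitions of the Reachability Relation}
Fix locations $\ell,\ell'$ of $\A$. Let $z,z'$ be $n$-tuples of
integer variables and $r,r'$ be $n$-tuples of real variables. A
formula $\varphi(z,r,z',r')$ is a \emph{definition} of reachability
from $\ell$ to $\ell'$ if, for all $\nu,\nu'\in\R_{\ge0}^n$,
\[ \tuple{\floor{\nu},\fract(\nu),\floor{\nu'},\fract(\nu')}
   \models\varphi \]
holds exactly when $\A$ has a run from $\tuple{\ell,\nu}$ to
$\tuple{\ell',\nu'}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Given $\A,\ell,\ell'$, one can compute in time $O(|\A|)$ an
existential formula $\varphi$ and a universal formula $\psi$ of $\LA$,
both of length $O(|\A|)$, such that each of
\[ \forall w\,\varphi \qquad\text{and}\qquad \exists w\,\psi \]
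defines reachability from $\ell$ to $\ell'$. Here $w$ is a single
integer variable.
\end{theorem}

Linear length is necessary. The one-edge automata with guard $x_1=k$,
for $0\le k<2^m$, have size $O(m)$ and $2^m$ different reachability
relations.

The same construction gives bounds without alternation.

\begin{theorem}\label{thm:free}
In time $\rho^{O(1)}\le2^{O(|\A|)}$ one can compute an existential
definition, a universal definition, and a definition by a Boolean
circuit over atoms. A quantifier-free formula can be computed in time
$\rho^{O(\log(n+D+1))}$.
\end{theorem}

The existential case is essentially known~\cite{QSW17,FQSW20}, and an
exponential bound for quantifier-free formulas is announced without
proof in a footnote of~\cite{QSW17}. The next theorem shows that
$2^{O(|\A|)}$ is tight for universal formulas and circuits.

\begin{theorem}\label{thm:lower}
Fix $k\ge0$.
\begin{enumerate}
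\item There is a family of automata with four clocks for which every
  definition of the form
  $\forall\boldsymbol{x}\,Q_1y_1\ldots Q_ky_k\,\theta$ has length
  $2^{\Omega(|\A|)}$.
\item If there are always definitions of polynomial length of the form
  $\exists\boldsymbol{x}\,Q_1y_1\ldots Q_ky_k\,\theta$, then the
  polynomial hierarchy collapses.
\end{enumerate}
\end{theorem}

For existential formulas, improving on the exponential bound is
equivalent to an open problem in complexity theory.

\begin{theorem}\label{thm:exist}
Existential definitions
\begin{enumerate}
\item of polynomial length always exist if and only if
  $\mathrm{PSPACE}\subseteq\mathrm{NP/poly}$;
\item are computable in polynomial time if and only if
  $\mathrm{PSPACE}=\mathrm{NP}$;
\item of length $2^{o(|\A|)}$ always exist if and only if every
  language in $\mathrm{NSPACE}(m)$ has nondeterministic circuits of
  size $2^{o(m)}$, where $m$ is the input length.
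\end{enumerate}
\end{theorem}

The lower bounds use automata without diagonal guards and with a clock
that is never reset, so they also hold in the setting of~\cite{QSW17}.

A \emph{pattern} is a finite word over
$\exists,\forall,\exists^*,\forall^*$. It describes a class of prenex
formulas in the usual way.

\begin{corollary}\label{cor:prefix}
Suppose that the polynomial hierarchy does not collapse. A pattern
admits definitions of polynomial length for all timed automata if and
only if it has a universal letter somewhere before an $\exists^*$, or
an existential letter somewhere before a $\forall^*$.
\end{corollary}
\begin{proof}
If the condition holds, put the appropriate formula of
Theorem~\ref{thm:main} in prenex form and add dummy quantifiers.
Otherwise every starred letter is preceded only by letters of its own
kind, and Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Reachability in Linear Space}\label{sec:alg}
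\subsection{Moving the Endpoints to a Grid}
A \emph{warp} is an increasing bijection $f:\R\to\R$ such that
$f(0)=0$ and $f(\alpha+1)=f(\alpha)+1$ for all $\alpha$. The inverse
of a warp is a warp, and for every integer $k$ we have
\begin{equation}\label{eq:warp}
\alpha-\beta\sim k\quad\text{iff}\quad f(\alpha)-f(\beta)\sim k.
\end{equation}
The invariance of timed automata under such maps is well known; see,
e.g.,~\cite{BL12}.

\begin{lemma}\label{lem:warp}
Let $f$ be a warp. If $\A$ has a run of duration $T$ from
$\tuple{\ell,\nu}$ to $\tuple{\ell',\nu'}$, then it has a run of
duration $f(T)$ from $\tuple{\ell,\mu}$ to $\tuple{\ell',\mu'}$, where
$\mu_i=-f(-\nu_i)$ and $\mu'_i=f(T)-f(T-\nu'_i)$.
\end{lemma}
\begin{proof}
Start the run at time $0$ and regard $x_i$ as having been reset at
time $-\nu_i$. Each atom of a guard compares an integer with the
difference of two times, each of which is the current time or the
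latest reset time of a clock. Replace every time $t$ by $f(t)$.
By~\eqref{eq:warp} the same edges can still be taken.
\end{proof}

Put $M=2n+2$. For $r,r'\in[0,1)^n$ and $t\in\R$, consider the
$M$-tuple
\[ P(r,r',t)=(0,-r_1,\ldots,-r_n,t,t-r'_1,\ldots,t-r'_n). \]
Two such tuples $\sigma,\tau$ are \emph{similar} if
$\floor{\sigma_a-\sigma_b}=\floor{\tau_a-\tau_b}$ for all $a,b$. This
holds if and only if a warp maps $\sigma$ to $\tau$. One direction
is~\eqref{eq:warp}. For the other, similarity makes the map
$\sigma_a+k\mapsto\tau_a+k$, for $k\in\Z$, well defined and strictly
increasing, and we extend it by linear interpolation.

A \emph{grid point} is a triple $(g,g',h)$ with
$g,g'\in\{0,\ldots,M-1\}^n$ and $h\in\{0,\ldots,M-1\}$. It \emph{fits}
$(r,r')$ if $P(r,r',t)$ is similar to $P(g/M,g'/M,h/M)$ for some $t$,
which then lies in $[0,1)$. Let $\A^M$ be $\A$ with all constants
multiplied by $M$.

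\begin{lemma}\label{lem:grid}
Let $z,z'\in\N^n$ and $r,r'\in[0,1)^n$. Then $\A$ has a run from
$\tuple{\ell,z+r}$ to $\tuple{\ell',z'+r'}$ if and only if, for some
grid point $(g,g',h)$ that fits $(r,r')$, the automaton $\A^M$ has a
run from $\tuple{\ell,Mz+g}$ to $\tuple{\ell',Mz'+g'}$ with duration
in $h+M\N$.
\end{lemma}
\begin{proof}
Suppose that a warp $f$ maps $P(r,r',t)$ to $P(g/M,g'/M,h/M)$, and let
$m\in\N$. By Lemma~\ref{lem:warp} for $f$ and $f^{-1}$, there is a run
of duration $m+t$ from $\tuple{\ell,z+r}$ to $\tuple{\ell',z'+r'}$ if
and only if there is one of duration $m+h/M$ from $\tuple{\ell,z+g/M}$
to $\tuple{\ell',z'+g'/M}$. Scaling time by $M$ turns runs of the
latter kind into the runs of $\A^M$ in the statement, and conversely.

It remains to find such a warp and grid point for each $t\in[0,1)$.
Let $0=\alpha_0<\cdots<\alpha_l$ be the fractional parts of the
entries of $P(r,r',t)$. Since $l<M$, there is a warp with
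$f(\alpha_j)=j/M$ for all $j$. Put $g_i=-Mf(-r_i)$, $h=Mf(t)$, and
$g'_i=M(f(t)-f(t-r'_i))$. These numbers are integers, and
by~\eqref{eq:warp} they lie in $[0,M)$.
\end{proof}

\begin{example}
Let $n=2$, $r=(0.6,0)$, $r'=(0.1,0.3)$, and $t=0.3$. The fractional
parts $0,0.2,0.3,0.4$ are sent to $0,\frac16,\frac26,\frac36$, which
gives $g=(3,0)$, $g'=(1,2)$, and $h=2$. Only the endpoints of a run
are moved to the grid. Its edges may still be taken at arbitrary real
times.
\end{example}

\subsection{A Weighted Region Graph}
We use a variant of the region graph~\cite{AD94} for $\A^M$, treating
diagonal atoms as in~\cite{BPDG98}. Extend configurations with the
elapsed time $t$. The \emph{region} of $\tuple{\ell,\nu,t}$ consists
of
\begin{itemize}
\item the location $\ell$ and the \emph{phase} $\floor{t}\bmod M$;
\item the numbers $\min(\floor{\nu_i},MN_i+1)$;
\item the ordering, with ties, of
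  $0,\fract(t),\fract(\nu_1),\ldots,\fract(\nu_n)$;
\item the truth values of the $D$ diagonal atoms.
\end{itemize}
This takes $O(\log\rho)$ bits. A region is \emph{integral} if
$\fract(t)=0$.

The region determines which edges are enabled and the region reached
by each of them. In particular, after a reset of $x_i$ or $x_j$, the
truth of $x_i-x_j\sim k$ is that of a comparison of at most one clock
with $\pm k$. During a delay the region changes when one of
$t,\nu_1,\ldots,\nu_n$ reaches or leaves an integer, and the current
region determines the next one.

Let $G$ be the graph on all data of the above shape whose edges are
given by these rules. They can be tested in space $O(\log\rho)$. A
delay edge on which $t$ reaches an integer has weight $1$, and every
other edge has weight $0$. A run induces a walk in $G$ with the same
resets, whose weight is the increase in $\floor{t}$. Conversely, by
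induction on its length, every walk from the region of
$\tuple{\ell,\nu,t}$ is induced by a run from $\tuple{\ell,\nu,t}$.
Between integral regions, weight equals duration.

We recover exact final clock values by cutting a run at the last reset
of each clock. Let $u,u'\in\N^n$, and let $R_0$ be the region of
$\tuple{\ell,u,0}$. Given a permutation $\pi$ of $\{1,\ldots,n\}$ and
$k\in\{0,\ldots,n\}$, put
\[ e_j=\begin{cases}
u'_{\pi(j)}-u_{\pi(j)}&\text{if }1\le j\le k,\\
u'_{\pi(j)}&\text{if }k<j\le n,\\
0&\text{if }j=n+1.
\end{cases} \]

\begin{lemma}\label{lem:cut}
$\A^M$ has a run from $\tuple{\ell,u}$ to $\tuple{\ell',u'}$ with
duration in $h+M\N$ if and only if there are $\pi$, $k$, and integral
regions $R_1,\ldots,R_{n+1}$ such that
\begin{enumerate}
\item $R_j=R_0$ and $e_j=e_1$ for $1\le j\le k$;
\item $x_{\pi(j)}$ is zero in $R_j$ for $k<j\le n$;
\item $R_{n+1}$ has location $\ell'$ and phase $h$;
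\item $G$ has a walk from $R_0$ to $R_1$;
\item for $1\le j\le n$, $G$ has a walk of weight $e_j-e_{j+1}$ from
  $R_j$ to $R_{j+1}$ that resets none of
  $x_{\pi(1)},\ldots,x_{\pi(j)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a run, let $x_{\pi(1)},\ldots,x_{\pi(k)}$ be the clocks that it
never resets, and list the others in the order of their last resets.
Place cut $j$ at the start if $j\le k$, just after the last reset of
$x_{\pi(j)}$ if $k<j\le n$, and at the end if $j=n+1$. The time
remaining after cut $j$ is $e_j$, so all cuts are at integer times.
The regions at the cuts satisfy the conditions.

Conversely, by condition~1 we may take the walks into
$R_1,\ldots,R_k$ to be empty. Concatenate all the walks and take a run
from $\tuple{\ell,u,0}$ that induces the result. At the end of the
walk into $R_j$, clock $x_{\pi(j)}$ has value $u_{\pi(j)}$ if
$j\le k$, and value zero otherwise. It is not reset afterwards, and
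the remaining time is $e_j$. Hence its final value is $u'_{\pi(j)}$.
Condition~3 gives the location and the duration.
\end{proof}

The weights in condition~5 are unbounded. We handle them with a
standard fact about unary automata (cf.~\cite{Chr86}).

\begin{lemma}\label{lem:pump}
Consider a graph with at most $S$ vertices and weights in $\{0,1\}$,
and let $d\ge2S^2$. There is a walk of weight $d$ from $R$ to $R'$ if
and only if there are a vertex $Q$, a closed walk at $Q$ of some
weight $p\in\{1,\ldots,S\}$, and a walk from $R$ to $R'$ through $Q$
of some weight $a<2S^2$ with $a\equiv d\pmod p$.
\end{lemma}
\begin{proof}
For the ``if'' direction, insert the closed walk $(d-a)/p$ times.
Conversely, take a walk of weight $d$ and consider the vertices at
which its weight first equals $0,1,\ldots,S$. Two of them coincide,
which gives $Q$ and $p$. Now augment each vertex with the weight so
far modulo $p$ and a bit recording whether $Q$ has been visited. The
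augmented graph has at most $2S^2$ vertices, so a shortest walk in it
with the same endpoints as the given one has weight less than $2S^2$.
\end{proof}

\subsection{The Algorithm}
Let $\nu=z+r$ and $\nu'=z'+r'$ be split into integer and fractional
parts. Write $z_0=r_0=0$, $z_{n+i}=z'_i$, and $r_{n+i}=r'_i$. A
\emph{query} asks for the truth value of an atom of one of the forms
\begin{align*}
z_i-z_j+z_k-z_l&\le c,\\
z_i-z_j+z_k-z_l&\equiv c\pmod p,\\
r_i-r_j+r_k-r_l&\le c,
\end{align*}
where $0\le i,j,k,l\le2n$, $c\in\Z$, and $p\ge1$. In the third form we
require $|c|\le2$, as the answer is otherwise known. The left-hand
sides are closed under change of sign, so queries also decide strict
inequalities and equalities.

\begin{proposition}\label{prop:alg}
There is a nondeterministic algorithm that reads $\A,\ell,\ell'$, asks
queries about $\nu,\nu'$, and has an accepting computation if and only
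if $\A$ has a run from $\tuple{\ell,\nu}$ to $\tuple{\ell',\nu'}$.
Every computation uses work space $O(\log\rho)$, including the space
for writing queries, and asks $O(n^4+D)$ queries.
\end{proposition}
\begin{proof}
The algorithm guesses a grid point $(g,g',h)$ and checks that it fits
$(r,r')$. Similarity prescribes the integer part of each difference of
two entries of $P(r,r',t)$. The resulting inequalities that do not
involve $t$ are decided by queries. The others give $O(n^2)$ lower and
upper bounds on $t$, each of the form $r_j-r_i+c$. A suitable $t$
exists if and only if each lower bound is at most each upper bound,
strictly so if either bound is strict. This takes $O(n^4)$ queries.

By Lemma~\ref{lem:grid} it remains to check the conditions of
Lemma~\ref{lem:cut} for $u=Mz+g$ and $u'=Mz'+g'$. Guess $\pi$ and $k$.
Each of the numbers $u_i$, $u_i-u_j$, and $e_i-e_j$ has the form
$MZ+c$, where $Z$ is the left-hand side of an integer query and $c$ is
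known. Two queries therefore compare such a number with any stored
integer. Its residue modulo a stored $p$ is found by guessing
$Z\bmod p$ and confirming the guess. In particular $R_0$ can be
guessed and confirmed with $O(n+D)$ queries, and the equalities
$e_j=e_1$ can be tested.

Now guess $R_1,\ldots,R_{n+1}$ in turn, keeping only $R_0$ and the two
latest regions. Conditions 1--3 are checked directly, and condition~4
by guessing a walk one edge at a time. For condition~5, delete the
forbidden edges from $G$, let $S=\rho^{O(1)}$ bound the number of
vertices, and put $d=e_j-e_{j+1}$. Reject if $d<0$. If $0\le d<2S^2$,
guess and confirm the value of $d$, and then guess a walk while
counting its weight. If $d\ge2S^2$, guess $Q,p,a$ as in
Lemma~\ref{lem:pump}, confirm that $d\equiv a\pmod p$, and guess the
two walks in the same way. This takes $O(1)$ queries for each $j$.

At any time the algorithm stores the grid point, the permutation, and
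a constant number of regions and integers of $O(\log\rho)$ bits.
\end{proof}

\section{From the Algorithm to a Formula}\label{sec:formula}
\subsection{Short Functions and Relations}
Put $s=|\A|$. The functions and relations in this section have a fixed
number of arguments. They may depend on $\A,\ell,\ell'$ and on the
parameters $z,r,z',r'$, which occur free in their definitions. All
implied constants are absolute.

Call a total function \emph{short} if an existential definition of its
graph can be computed in time $O(s)$. Call a relation \emph{short} if
both it and its complement have such definitions. A short relation
thus also has a universal definition of length $O(s)$. Addition,
subtraction, order, and explicitly given constants of $O(s)$ bits are
short. Shortness is preserved by a fixed number of compositions and
Boolean operations. For example, since $f$ is total,
\begin{align*}
F(f(x))&\iff\exists v\,(v=f(x)\wedge F(v)),\\
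\neg F(f(x))&\iff\exists v\,(v=f(x)\wedge\neg F(v)).
\end{align*}
Besides the parameters we will use only a constant number of variable
names, and we give these the smallest indices.

\begin{lemma}\label{lem:short}
Let $K=O(s)$. The functions $ax$, $\floor{x/a}$, and $x\bmod a$, for
$x\in\Z$ and $1\le a<2^K$, are short when extended by zero to other
values of $a$. For each of the three forms of query, with $p<2^K$,
truth is a short relation of the indices and constants of the query.
\end{lemma}
\begin{proof}
We use the usual formula for bounded multiplication
(cf.~\cite{Haa14}). Let $\mu_0(a,c)$ be $a=0\wedge c=0$, and let
$\mu_{j+1}(a,c)$ be
\begin{align*}
\exists a'\exists c'\,\big(\mu_j(a',c')\wedge[&(a=2a'\wedge c=2c')\vee{}\\
&(a=2a'+1\wedge c=2c'+x)]\big),
\end{align*}
where $2y$ abbreviates $y+y$. By induction, $\mu_j(a,c)$ says that
$0\le a<2^j$ and $c=ax$. The names $a,c$ and $a',c'$ can exchange
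roles at each level, so $\mu_K$ has length $O(K)$. This defines the
product. The quotient is the integer $v$ with $av\le x<av+a$, and the
remainder is $x-av$.

The function $i\mapsto z_i$, extended by zero outside
$\{1,\ldots,2n\}$, has a graph defined by a disjunction of $2n+1$
cases. Its length is $O(n\log(n+1))=O(s)$. The same holds for
$i\mapsto r_i$. Integer queries are now expressed by composition,
using the remainder function for congruences. For real queries we take
a disjunction over the five possible values of $c$.
\end{proof}

\subsection{Linked Lists}
Let $B=2^b$ with $b\ge4$ and $b=O(s)$. A \emph{cell} of an integer $w$
is a divisor $p$ of $w$ with $B\le p<B^2$. Leaving $w$ implicit,
define
\begin{align*}
\head&=w\bmod B^2,\\
\val(p)&=\floor{w/p}\bmod p,\\
\nxt(p)&=\floor{w/p^2}\bmod p^2.
\end{align*}
By Lemma~\ref{lem:short} with $K=4b$, being a cell is a short
relation, and these three functions are short (their values outside
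cells will not matter). The definition does not require cells to be
prime.

\begin{lemma}\label{lem:list}
Let $1\le k\le B$ and $a_1,\ldots,a_k\in\{0,\ldots,B-1\}$. There is an
integer $w$ with exactly $k$ cells $p_1<\cdots<p_k$ such that
$\head=p_1$, $\val(p_i)=a_i$ for all $i$, and $\nxt(p_i)=p_{i+1}$ for
$i<k$.
\end{lemma}
\begin{proof}
We use the bound
\begin{equation}\label{eq:lcm}
\lcm(1,\ldots,m)\ge2^m\qquad(m\ge7)
\end{equation}
of Nair~\cite{Nair82}. Each prime contributes a factor of at most $m$
to the left-hand side. Hence there are at least $B^2/(2b)\ge2B$ primes
below $B^2$, and we can choose primes $p_1<\cdots<p_k$ in $[B,B^2)$.
Put $p_{k+1}=0$. By the Chinese remainder theorem there is $w$ with
\begin{align*}
w&\equiv p_1\pmod{B^2},\\
w&\equiv a_ip_i+p_{i+1}p_i^2\pmod{p_i^4}\quad(1\le i\le k),
\end{align*}
and $w\equiv1\pmod q$ for every other odd prime $q<B^2$. As $a_i<p_i$
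and $p_{i+1}<p_i^2$, the three functions have the required values.

Since $w$ is odd, its only prime divisors below $B^2$ are the $p_i$. A
product of two of them, equal or not, is at least $B^2$. So $w$ has no
other cells.
\end{proof}

\subsection{Transitive Closure}
\begin{proposition}\label{prop:tc}
Let $U\ge8$ be a power of two with $\log U=O(s)$. Let $F$ be a short
binary relation on $\{0,\ldots,U-1\}$, and let $\uin,\uout$ be given
elements of this set. The existence of an $F$-path from $\uin$ to
$\uout$ is expressed by formulas $\exists w\,\psi$ and
$\forall w\,\varphi$, with $\psi$ universal and $\varphi$ existential,
that can be computed in time $O(s)$.
\end{proposition}
\begin{proof}
Take $B=2U$. Let $\psi$ say the following.
\begin{itemize}
\item $\head$ is a cell and $\val(\head)=\uin$.
\item For every cell $p$ with $\val(p)\ne\uout$, the number $\nxt(p)$
  is a cell greater than $p$, and $F(\val(p),\val(\nxt(p)))$ holds.
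\end{itemize}
This is a short relation under one universal quantifier, so it can be
written as a universal formula of length $O(s)$. Suppose that $w$
satisfies $\psi$, and follow $\nxt$ from $\head$. The cells increase
and are bounded, so we eventually meet the value $\uout$, and the
values up to that point form a path. Conversely, a shortest path has
at most $U$ vertices, and Lemma~\ref{lem:list} encodes it by a $w$
that satisfies $\psi$.

For the second formula, $w$ encodes a set of vertices. Say that a cell
$p$ \emph{names} the number $\floor{\val(p)/2}$, and that it is
\emph{marked} if $\val(p)$ is odd. Consider three hypotheses on $w$.
\begin{enumerate}
\item $\head$ is a cell that names $0$. If a cell $p$ names $u<U-1$,
  then $\nxt(p)$ is a cell that names $u+1$.
\item Every cell that names $\uin$ is marked.
\item If a marked cell names $u$, a cell $q$ names $v$, and $F(u,v)$
  holds, then $q$ is marked.
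\end{enumerate}
Let $\varphi$ say that if all three hold, then some marked cell names
$\uout$. Each hypothesis is a short relation under at most two
universal quantifiers. So $\varphi$ can be written as an existential
formula of length $O(s)$.

Suppose that there is a path and that $w$ satisfies the hypotheses. By
the first, every vertex is named by at least one cell. Choose a cell
for each vertex on the path. By the second and third hypotheses all
these cells are marked. Thus $\varphi$ holds for every $w$.

Suppose that there is no path. Apply Lemma~\ref{lem:list} to the list
$(2u+\epsilon_u)_{0\le u<U}$, where $\epsilon_u=1$ if $u$ is reachable
from $\uin$ and $\epsilon_u=0$ otherwise. The resulting $w$ satisfies
the three hypotheses, and its only cell naming $\uout$ is unmarked.
Thus $\varphi$ fails for this $w$.
\end{proof}

\subsection{The Reachability Formula}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
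We implement the algorithm of Proposition~\ref{prop:alg} on a machine
with a fixed number $k$ of registers that hold natural numbers. An
instruction replaces a register $x$ by $2x$, $2x+1$, or $\floor{x/2}$,
tests a register for parity or for zero, branches
nondeterministically, or branches on the answer to a query. The
indices and constants of a query are read from designated registers,
with $c$ given as the difference of two of them.

Two registers can hold the two halves of a Turing machine tape as
stacks. The algorithm uses $s+O(\log\rho)=O(s)$ bits, counting its
input, so the registers stay below $2^\beta$, where $\beta$ is a fixed
multiple of $s$. The machine does not depend on $\A$. It receives the
code of $\A,\ell,\ell'$ as the initial content of one register. We let
it clear all registers before accepting, so that it has only one
accepting configuration.

Represent a configuration by the number below $U=2^{(k+1)\beta}$ whose
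digits in base $2^\beta$ are the control state and the registers. Each
digit is a short function of this number. The one-step relation $F$ is
a fixed Boolean combination of range conditions, linear and parity
constraints on digits, and queries with digits as arguments. By
Lemma~\ref{lem:short} it is short. The numerals for the initial
configuration $\uin$ and the accepting configuration $\uout$ can be
written in linear time.

By Proposition~\ref{prop:alg}, there is an $F$-path from $\uin$ to
$\uout$ exactly when $\tuple{\ell',z'+r'}$ is reachable from
$\tuple{\ell,z+r}$. Proposition~\ref{prop:tc} now gives both formulas.
\end{proof}

\section{Other Quantifier Prefixes}\label{sec:prefix}
Throughout this section $J=O(n^4+D)$, with $J\ge2$, bounds the number
of queries in Proposition~\ref{prop:alg}.

\subsection{Definitions Without Alternation}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
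On a fixed read-only input the algorithm has $V=\rho^{O(1)}$
configurations. For two configurations $u,v$, let $H_{u,v}$ say that
$v$ can be reached from $u$ with at most one query. This formula is
either $\mathtt{true}$ or a disjunction of at most $2V$ atoms and
negated atoms, and it can be computed by graph search. Acceptance is
an entry of the $J$-th power of the Boolean matrix $H$, or of any
higher power. Squaring $\lceil\log J\rceil$ times gives a circuit of
size $V^{O(1)}$, which unfolds into a formula of length
$V^{O(\log J)}$.

Introduce a $\{0,1\}$-valued variable for each gate of the circuit.
Exactly one assignment is consistent with the gates. Saying that some
consistent assignment has output $1$ gives an existential definition,
and saying that all of them do gives a universal one.
\end{proof}

\subsection{Bounded Counter Machines}
A \emph{counter machine} has finite control, an initial state, and
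counters $c_1,\ldots,c_k$. A transition tests which counters are zero
and adds a vector $\delta\in\{-1,0,1\}^k$. Acceptance is a condition
on the control state and on which counters are zero. A run is
\emph{$N$-bounded} if the counters stay in $\{0,\ldots,N\}$. We store
counters in clocks in a standard way (cf.~\cite{HOW16}).

\begin{lemma}\label{lem:counter}
Fix a counter machine $\C$. Given $N\ge2$, one can construct in
polynomial time a timed automaton $\A_N$ of size $O(\log N)$, with
clocks $x_1,\ldots,x_k,y,y'$ and locations $\ell,\ell'$, such that the
following holds for all $c\in\{0,\ldots,N\}^k$. There is a run from
$\tuple{\ell,(c,0,0)}$ to $\tuple{\ell',(\boldsymbol{0},0,T)}$ if and
only if $T=Nt$ for some $t$ such that $\C$, started with counter
values $c$, has an $N$-bounded accepting run of $t$ steps.
\end{lemma}
\begin{proof}
There is a location for each control state, with $\ell$ the initial
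one. A transition of $\C$ is simulated by a \emph{round} that starts
with $y=0$ and $x_i=c_i$. The first edge of the round checks $y=0$ and
performs the zero tests. Then each $x_i$ is reset exactly once, under
the guard $x_i=N-\delta_i$. The location records the transition and
the set of clocks reset so far. Once all have been reset, an edge with
guard $y=N$ resets $y$ and enters the target state.

The reset of $x_i$ must occur at time $N-\delta_i-c_i$ of the round.
So the round can be completed exactly when $0\le c_i+\delta_i\le N$
for all $i$, and it then ends with $x_i=c_i+\delta_i$. Acceptance is
simulated by edges to $\ell'$ that check $y=0$, perform the zero
tests, and reset all $x_i$. The clock $y'$ is never reset. Only the
constants in the guards depend on $N$.
\end{proof}

\subsection{Lower Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Part 1.} As in the hardness proof of~\cite{QSW17}, we let one
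automaton choose among exponentially many periods. The machine $\C$
has two counters, initially zero. It first increments $c_1$ some
number $d\ge1$ of times. It then moves one unit per step from one
counter to the other, reversing direction whenever the source is
empty. It accepts when both counters are non-zero. For $t>N$, there is
an $N$-bounded accepting run of $t$ steps if and only if some
$d\in\{1,\ldots,N\}$ does not divide $t$.

Let $N\ge7$, and take a definition for $\A_N$ of the stated form.
Substitute zero for all its free variables except the integer part $T$
of the final value of $y'$, and call the result $\varphi(T)$. The
solutions of
\[ T>N^2\ \wedge\ T\equiv0\!\!\pmod N\ \wedge\ \neg\varphi(T) \]
are the numbers $Nt$ with $t$ a positive multiple of
$\lcm(1,\ldots,N)$. By~\eqref{eq:lcm} each has at least $N$ bits. The
existential closure of this formula has a prenex form to which
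Lemma~\ref{lem:small} applies. Therefore
$N\le(|\varphi|+\log N)^{O(1)}$, and the definition has length
$N^{\Omega(1)}=2^{\Omega(|\A_N|)}$. The bound extends to circuits by
the translation into universal formulas given above.

\emph{Part 2.} Let $\Lambda\in\mathrm{NSPACE}(m)$ be a binary
language. Counters can be doubled and halved by transfer loops, so
they can simulate the registers of Section~\ref{sec:main}. Hence a
fixed counter machine accepts $\Lambda$, with counters bounded by
$N=2^{O(m)}$ on words of length $m$. It receives a word $\sigma$ as
the number with binary expansion $1\sigma$ in its first counter.

The automaton $\A_N$ has size $O(m)$ and depends only on $m$. Let
$\varphi_m$ be a definition for it. Substitute the initial valuation
for $\sigma$ and the final valuation $(\boldsymbol{0},0,T)$, with $T$
an integer variable, and call the result $\varphi_{m,\sigma}(T)$. By
Lemma~\ref{lem:counter},
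\begin{equation}\label{eq:advice}
\sigma\in\Lambda\iff\exists T\,(T\ge0\wedge\varphi_{m,\sigma}(T)).
\end{equation}
Suppose that $\varphi_m$ has the stated form and polynomial length.
Using it as advice, Lemma~\ref{lem:small} gives
$\Lambda\in\Sigma^p_{k+1}/\mathrm{poly}$. We can choose $\Lambda$ to
be PSPACE-complete, and so
$\Pi^p_{k+1}\subseteq\Sigma^p_{k+1}/\mathrm{poly}$. By Yap's
theorem~\cite{Yap83}, this inclusion implies that the polynomial
hierarchy collapses.
\end{proof}

\subsection{Existential Definitions}
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose that $\varphi_m$ in~\eqref{eq:advice} is existential. By
Lemma~\ref{lem:small} with $k=0$, the language $\Lambda$ has
nondeterministic circuits of size $(|\varphi_m|+m)^{O(1)}$. If
$\varphi_m$ is computable in polynomial time then
$\Lambda\in\mathrm{NP}$. Since $|\A_N|=O(m)$, this proves the three
``only if'' directions, taking $\Lambda$ to be PSPACE-complete for the
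first two.

For the converses, return to the register machine of
Section~\ref{sec:main}. Consider the pairs of configurations $u,v$,
each written with $(k+1)\beta$ bits for some $\beta$, such that $v$
can be reached from $u$ without a query and with all registers below
$2^\beta$. As the machine is fixed, these pairs form a single language
in $\mathrm{NSPACE}(m)$.

Suppose that this language has a nondeterministic circuit of size $C$
at the input length $\Theta(|\A|)$ that we need. With
$\{0,1\}$-valued variables for the gates and for the bits of $u$ and
$v$, the circuit becomes an existential formula $\chi(u,v)$ of length
$(C+|\A|)^{O(1)}$. Splitting a computation at its queries shows that
reachability is defined by
\begin{multline*}
\exists u_0v_0\ldots u_Jv_J\,\Big(u_0=\uin\wedge v_J=\uout\wedge
\bigwedge_{i\le J}\chi(u_i,v_i)\\
{}\wedge\bigwedge_{i<J}\big(v_i=u_{i+1}\vee F(v_i,u_{i+1})\big)\Big).
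\end{multline*}
This formula is existential and has length $(C+|\A|)^{O(1)}$, which
proves parts 1 and~3. If $\mathrm{PSPACE}=\mathrm{NP}$, then the
Cook--Levin construction produces the circuit in polynomial time,
which proves part~2.
\end{proof}

\section{Conclusion}
One universal quantifier reduces the size of the reachability formula
of a timed automaton from the exponential bound of~\cite{QSW17} to the
optimal linear bound. We have not proved unconditionally that
existential formulas must be long. By Theorem~\ref{thm:exist}, a
superpolynomial lower bound for them is equivalent to
$\mathrm{PSPACE}\not\subseteq\mathrm{NP/poly}$.

Two smaller gaps remain. Our linear bound reuses variable names, and
in prenex form we obtain length $O(|\A|\log|\A|)$. For quantifier-free
formulas, as opposed to circuits, the exponents in our upper and lower
bounds differ by a factor $O(\log(n+D+1))$.

\appendix
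\subsection{Proof of Lemma~\ref{lem:small}}
Write each atom as $a\cdot v\le c$ or $a\cdot v\equiv c\pmod d$, where
$a$ is an integer vector and $c$ is an integer or, for real atoms, a
rational. Say that a quantifier-free formula, of whatever length, has
\emph{height} at most $h$ if
\begin{itemize}
\item it has at most $h$ variables and $h$ distinct vectors $a$;
\item each entry of each $a$, each constant $c$, and the least common
  multiple $\Delta$ of all moduli have at most $h$ bits.
\end{itemize}
We take $h\ge2$. Negation preserves height, and the matrix $\theta$ of
the given sentence has height $m^{O(1)}$.

\emph{Claim 1: eliminating one quantifier turns height $h$ into height
$h^{O(1)}$.} It suffices to treat $\exists y$. The \emph{root} of an
inequality that involves $y$ is the value of $y$, as a linear function
of the other variables, at which it is tight.

If $y$ is real, we follow~\cite{FeR75} and take the disjunction over
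the substitutions of $\pm\infty$ and of the midpoints of two roots,
possibly equal. After clearing denominators from the coefficients,
each new vector is determined by at most three old ones, and all
numbers have $O(h)$ bits.

If $y$ is an integer, we follow~\cite{Coo72}. The least common
multiple $L$ of the non-zero coefficients of $y$ has at most $h^2$
bits. Scale the atoms so that $y$ occurs only as $\pm Ly$, and replace
$Ly$ by a variable $y'$ subject to $y'\equiv0\pmod L$. All moduli now
divide $L\Delta$, and all roots have integer coefficients. If there is
a solution $y'$, then there is one within $L\Delta$ of a root, or of
zero if there are no roots. Take the disjunction over these
substitutions. Each new vector is determined by at most two old ones,
and all numbers have $O(h^2)$ bits. This proves the claim.

\emph{Claim 2: a satisfiable formula of height $h$ has a solution with
$h^{O(1)}$ bits.} Fix a solution. For each vector $a$, keep the
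tightest upper and lower bounds on $a\cdot v$ among the atoms and
negated atoms that this solution satisfies. Also fix the residue of
each integer variable modulo $\Delta$. These constraints imply the
formula. They amount to two feasible systems of linear inequalities of
size $h^{O(1)}$, one over the integers and one over the reals. Such
systems have solutions of polynomial size~\cite{Sch86}, which proves
the claim.

Applying Claim~1 $k$ times, and then Claim~2, gives the bound on
$\boldsymbol{x}$. Now suppose that
$\boldsymbol{x},y_1,\ldots,y_{i-1}$ have values with polynomially many
bits. Substitute them into the quantifier-free equivalent of
$Q_{i+1}y_{i+1}\ldots Q_ky_k\,\theta$. The result is a formula in
$y_i$ of polynomial height. By Claim~2, applied to this formula or to
its negation, $Q_i$ may be restricted to values with polynomially many
bits. Since $k$ is fixed, all quantifiers can be restricted in this
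way, and truth is in $\Sigma^p_{k+1}$. \qed

\end{document}
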